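\documentclass[12pt,a4paper]{amsart}
\allowdisplaybreaks[1]
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\hgt}{ht}
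\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Universality of the relations among Ohno sums]{Universality of the linear relations among Ohno sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohno sums are the power series whose duality expresses Ohno's relation for multiple zeta values. Hirose, Murahara, Onozuka and Sato asked for all $\Q$-linear relations among them. We show that this problem contains the problem of finding all relations among multiple zeta values: after multiplication by one explicit Ohno sum, every multiple zeta value of weight at most $n$ becomes a $\Q$-linear combination of Ohno sums. It follows that the relations among Ohno sums of equal weight are all motivic if and only if Zagier's dimension conjecture is true. In the opposite direction, we give a basis of Ohno sums over the Laurent polynomials with multiple zeta values as coefficients. It reduces the relations of weight $k$ to relations among multiple zeta values of weight at most $k-2$, and gives an unconditional exponential lower bound for the dimension.
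\end{abstract}

\maketitle

\section{Introduction}
An index is a sequence $\bk=(k_1,\dots,k_r)$ of positive integers. Its weight is $|\bk|=k_1+\dots+k_r$, its depth is $r$, and its height $\hgt\bk$ is the number of entries greater than $1$. It is admissible if $r\ge1$ and $k_r\ge2$, and then it has the multiple zeta value (MZV)
\[
 \zeta(\bk):=\sum_{0<m_1<\dots<m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
Let $\cZ_n$ be the $\Q$-span of the MZVs of weight $n$, with $\cZ_0=\Q$. Zagier's conjecture predicts that $\dim_\Q\cZ_n=d_n$, where $\sum d_nt^n=(1-t^2-t^3)^{-1}$. By Brown's theorem \cite{Bro12}, this amounts to saying that every $\Q$-linear relation among MZVs of weight $n$ also holds for the motivic MZVs $\zeta^\fm(\bk)$.

\begin{defn}[Ohno sum; \cite{HMOS}]
For an admissible index $\bk=(k_1,\dots,k_r)$, put
\[
 \cO(\bk):=\sum_{e_1,\dots,e_r\ge0}\zeta(k_1+e_1,\dots,k_r+e_r)X^{e_1+\dots+e_r}\in\mathbb{R}[[X]].
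\]
\end{defn}
We extend $\cO$ linearly, and write $\cS_k$ for the $\Q$-span of the $\cO(\bk)$ with $|\bk|=k$. A linear relation among Ohno sums is called \emph{motivic} if it remains true when $\zeta$ is replaced by $\zeta^\fm$.

Ohno's relation \cite{Ohn99} states that an index and its dual have the same Ohno sum. Hirose, Murahara, Onozuka and Sato \cite{HMOS} discovered that there are other relations, the first being
\[
 \cO(1,2,3)+\cO(1,3,2)+\cO(3,1,2)=\cO(2,4)+3\cO(3,3).
\]
Their numerical computations suggest that $\dim_\Q\cS_k$ equals
\[
 1,\ 1,\ 3,\ 4,\ 9,\ 14,\ 29,\ 48,\ 94,\ 160,\ 301,\ 518\qquad(k=2,\dots,13).
\]
They proved two families of relations, conjectured five more, and left open the determination of the complete set. One of the two families was extended by Hirose, Sato and Seki \cite{HSS}, and one of the conjectures was proved by Murahara \cite{Mur}.

A relation among Ohno sums is an identity of functions, so one could hope to find all of them without meeting any question of transcendence. This is what happens for another one-parameter deformation of MZVs, the parametrized multiple series \cite{HMO}. Our main theorem shows that Ohno sums behave in the opposite way: \emph{every} relation among MZVs is encoded in a $\Q$-linear relation among Ohno sums. We write $\{\,\cdot\,\}^a$ for $a$ repetitions.

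\begin{thm}[Universality]\label{main1}
Let $n\ge2$, $j\ge0$, $\varepsilon\in\{0,1\}$, and
\[
 \bg=\bigl(\{\{2\}^{8n^2},3\}^{6n},\{3\}^{\varepsilon},\{2\}^j\bigr).
\]
For every admissible index $\bl$ with $|\bl|\le n$, there is a $\Q$-linear combination $\Lambda(\bl)$ of admissible indices of weight $|\bg|+|\bl|$ such that
\[
 \cO(\Lambda(\bl))=\zeta(\bl)\,\cO(\bg).
\]
In particular, $\sum q_{\bl}\,\zeta(\bl)=0$ if and only if $\sum q_{\bl}\,\cO(\Lambda(\bl))=0$.
\end{thm}

\begin{rem}
The combination $\Lambda(\bl)$ is produced by a combinatorial algorithm which needs no knowledge of the relations among MZVs. The algorithm sometimes works for a much shorter $\bg$. For example, it gives
\begin{align}\label{example}
\begin{split}
 2\zeta(2)\cO(2,3)&=3\cO(2,5)+6\cO(3,4)+6\cO(4,3)+\cO(2,2,3)+\cO(2,3,2)\\
 &\quad-2\cO(3,2,2)-3\cO(1,3,3)-3\cO(3,1,3)\\
 &\quad-\cO(1,2,4)-\cO(2,1,4)-\cO(4,1,2).
\end{split}
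\end{align}
\end{rem}

Both halves of the period conjecture for MZVs thus become statements about Ohno sums.

\begin{cor}\label{cor1}
\textup{(i)} The following are equivalent.
\begin{itemize}
 \item[(a)] Zagier's conjecture holds in every weight.
 \item[(b)] For every $k$, all $\Q$-linear relations among Ohno sums of weight $k$ are motivic.
 \item[(c)] The assertion in \textup{(b)} holds for infinitely many $k$.
\end{itemize}
More precisely, if $n\ge2$ and this assertion holds for one $k\ge101n^3$, then $\dim_\Q\cZ_n=d_n$.

\textup{(ii)} The sum $\sum_{k\ge2}\cS_k$ is direct if and only if the sum $\sum_{n\ge0}\cZ_n$ is direct.
\end{cor}

Our second theorem shows that the relations among MZVs are the only obstacle. Put $\deg\bk:=|\bk|-\hgt\bk$ and
\[
 \cB:=\{\varnothing\}\cup\{(l_1,\dots,l_r)\mid r\ge1,\ l_1=2,\ l_2,\dots,l_r\ge2\},\qquad \cO(\varnothing):=1.
\]

\begin{thm}[Basis theorem]\label{main2}
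The series $\cO(\bl)$ $(\bl\in\cB)$ are linearly independent over $\C(X)$. For every admissible index $\bk$, we have
\[
 \cO(\bk)=\sum_{\bl\in\cB}\ \sum_{0\le n\le\deg\bk-\deg\bl}c_{\bl,n}(\bk)\,X^{n+|\bl|-|\bk|}\,\cO(\bl),
\]
where $c_{\bl,n}(\bk)$ is a computable $\Z$-linear combination of MZVs of weight $n$ \textup{(}an integer if $n=0$\textup{)}.
\end{thm}

\begin{cor}\label{cor2}
Let $k\ge4$. A relation $\sum_{|\bk|=k}q_{\bk}\cO(\bk)=0$ with $q_{\bk}\in\Q$ holds if and only if $\sum_{\bk}q_{\bk}c_{\bl,n}(\bk)=0$ for all $\bl\ne\varnothing$ and all $n$. These are finitely many relations among MZVs of weight at most $k-2$. Moreover, $\dim_\Q\cS_k\ge F_{k-3}$, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers.
\end{cor}

\begin{rem}
The closest earlier result to Theorem \ref{main2} is due to Okuda and Ueno \cite[Theorem 1]{OU}. They expressed $\cO(\bk)$, with MZVs as coefficients, through the auxiliary series $\sum m_1^{-l_1}\cdots m_r^{-l_r}(m_r-X)^{-1}$, and a criterion like that of Corollary \ref{cor2} can also be drawn from their expansion. The new point in Theorem \ref{main2} is a basis made of Ohno sums themselves. Its constant term, with induction on the weight and the harmonic product, recovers the theorem of Hirose, Maesaka, Seki and Watanabe \cite{HMSW} that the MZVs without an entry $1$ span all MZVs over $\Z$.
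\end{rem}

Section 2 is devoted to Theorem \ref{main1} and Corollary \ref{cor1}. The main tool there is a family of relations between Ohno sums of adjacent weights (Theorem \ref{key}). Section 3, which is independent of Section 2, treats Theorem \ref{main2} and Corollary \ref{cor2}. Section 4 lists two open questions.

\section{Proof of the universality theorem}
\subsection{Notation}
Put $f_k(m):=m^{1-k}(m-X)^{-1}$. Summing geometric series, we get
\begin{equation}\label{series}
 \cO(\bk)=\sum_{0<m_1<\dots<m_r}f_{k_1}(m_1)\cdots f_{k_r}(m_r).
\end{equation}
Let $\fH:=\Q\langle x,y\rangle$. We identify $\bk$ with the word $yx^{k_1-1}\cdots yx^{k_r-1}$, so that the admissible words form a basis of $y\fH x$. The linear extensions of $\zeta$ and $\zeta^\fm$ to $y\fH x$ are denoted by $Z$ and $Z^\fm$, and the harmonic product by $*$.

We use Charlton's block decomposition \cite{Cha}. For an admissible word $w$, we cut the word $W=xwy$ between any two equal adjacent letters. The pieces are alternating words, called the \emph{blocks} of $w$. A block is \emph{positive} if it has the form $x(yx)^j$, and \emph{negative} if it has the form $y(xy)^j$. All other blocks have even length.

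For $a\ge0$, we define linear operators $P_a$ and $Q_a$ on $y\fH x$, which raise the weight by $2a+1$ and $2a+2$, respectively. Let $P_0$ be the derivation with $P_0(x)=yx$ and $P_0(y)=-yx$. For $a\ge1$, put $U_a:=x(yx)^a+y(xy)^a$ and
\begin{align*}
 xP_a(w)y&:=x(yx)^aW-Wy(xy)^a\\
 &\qquad+\sum_{W=W'xxW''}W'xU_axW''-\sum_{W=W'yyW''}W'yU_ayW''.
\end{align*}
For $a\ge0$, let $\delta_a$ be the derivation with $\delta_a(x)=x(yx)^{a+1}$ and $\delta_a(y)=-y(xy)^{a+1}$, and put
\[
 xQ_a(w)y:=\delta_a(W).
\]
Up to sign, each letter of a block contributes the same word to $\delta_a(W)$. Hence
\begin{equation}\label{Qblock}
 Q_a(w)=\sum_{B\text{ positive}}w_B-\sum_{B\text{ negative}}w_B,
\end{equation}
where $w_B$ arises from $w$ by making the block $B$ longer by $2a+2$ letters.

To rewrite these operators for indices, let $\bk[i;\bl]$ be $\bk$ with the entry $k_i$ replaced by the sequence $\bl$. Then, for $a\ge1$,
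\begin{align*}
 P_a(\bk)&=(\{2\}^{a-1},3,\bk)-(\bk,1,\{2\}^a)-\sum_{i:\,k_i=1}\bigl(\bk[i;1,\{2\}^a,1]+\bk[i;\{2\}^{a+1}]\bigr)\\
 &\quad+\sum_{i=1}^r\Biggl(\sum_{\substack{b+c=k_i+3\\b,c\ge3}}\bk[i;b,\{2\}^{a-1},c]+\sum_{\substack{b+c=k_i+1\\b,c\ge2}}\bk[i;b,\{2\}^a,c]\Biggr),\\
 Q_a(\bk)&=\sum_{i=1}^r\Biggl(\sum_{\substack{b+c=k_i+2\\b,c\ge2}}\bk[i;b,\{2\}^a,c]-\bk[i;k_i,\{2\}^{a+1}]\Biggr).
\end{align*}

\subsection{Relations between adjacent weights}
\begin{thm}\label{key}
For $a\ge0$ and $w\in y\fH x$, we have
\[
 \cO(P_a(w))=X\,\cO(Q_a(w)).
\]
\end{thm}
For example, the index $(3)$ with $a=0,1$ gives
\begin{align*}
 \cO(1,3)+\cO(2,2)-\cO(4)&=X\cO(2,3),\\
 2\cO(3,3)+\cO(2,2,2)-\cO(3,1,2)&=X\cO(2,2,3).
\end{align*}
At $X=0$, the theorem reduces to Hoffman's relation \cite[Theorem 5.1]{Hof92} if $a=0$, and to a case of the block shuffle identity of Hirose and Sato \cite{HS} if $a\ge1$. What matters for us is that only the first power of $X$ occurs. The telescoping against $1/(n-m)$ in the proof goes back to \cite{Hof92} and \cite{HO}.

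\begin{proof}
First let $a=0$. We have $\cO=Z\circ\sigma$, where $\sigma$ is the automorphism of $\fH[[X]]$ with $\sigma(x)=x$ and $\sigma(y)=y(1-xX)^{-1}$. The map $Q_0(w)=\delta_0(w)+yxw-wyx$ is the derivation with $Q_0(x)=yxx$ and $Q_0(y)=-yyx$. Since
\[
 P_0\sigma(x)=\sigma(yx-Xyxx),\qquad P_0\sigma(y)=\sigma(-yx+Xyyx),
\]
we get $P_0\sigma=\sigma(P_0-XQ_0)$. The claim follows from Hoffman's relation, which says that $Z\circ P_0=0$ on $y\fH x$.

Now let $a\ge1$ and $w=\bk$. We may take $X$ real with $|X|<1$. With non-commuting variables $e_1,e_2,\dots$ and a central variable $T$, put
\[
 M(m):=1+\sum_{k\ge1}f_k(m)e_k,\qquad h(m):=1+f_2(m)T.
\]
Let $\langle\,\cdot\,\rangle$ denote the coefficient of $T^ae_{k_1}\cdots e_{k_r}$. For $0\le m<n$, put
\[
 R(m,n):=\bigl\langle M(1)\cdots M(m)\,h(m+1)\cdots h(n)\,M(n+1)M(n+2)\cdots\bigr\rangle .
\]
This converges because $k_r\ge2$. For fixed $j$, we have $R(m,m+j)=O(m^{-2a}\log^rm)$ as $m\to\infty$. Telescoping along each line $n-m=j$ therefore gives
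\begin{equation}\label{tele}
 \sum_{0<m<n\le m+J}\frac{R(m,n)-R(m-1,n-1)}{n-m}=-\sum_{j=1}^J\frac{R(0,j)}{j}.
\end{equation}
Since $h(j)/j=f_1(j)-Xf_2(j)+f_3(j)T$, the right-hand side tends to
\begin{equation}\label{boundary}
 -\cO(\{2\}^a,1,\bk)+X\cO(\{2\}^{a+1},\bk)-\cO(\{2\}^{a-1},3,\bk)
\end{equation}
as $J\to\infty$. The summand on the left-hand side is
\[
 \Bigl\langle M(1)\cdots M(m-1)\,\frac{M(m)h(n)-h(m)M(n)}{n-m}\prod_{m<j<n}h(j)\cdot M(n+1)M(n+2)\cdots\Bigr\rangle .
\]
Write $[b,c]:=f_b(m)f_c(n)$. The fraction equals $-\beta_2T+\sum_k(\beta_k+\gamma_kT)e_k$, where
\begin{align*}
 \beta_k&:=\frac{f_k(m)-f_k(n)}{n-m}=\sum_{\substack{b+c=k+1\\b,c\ge1}}[b,c]-X\sum_{\substack{b+c=k+2\\b,c\ge2}}[b,c],\\
 \gamma_k&:=\frac{[k,2]-[2,k]}{n-m}=\sum_{\substack{b+c=k+3\\b,c\ge3}}[b,c]\quad(k\ge2),\qquad \gamma_1:=\frac{[1,2]-[2,1]}{n-m}=-[2,2].
\end{align*}
Thus the left-hand side of \eqref{tele} is a linear combination of series \eqref{series}, each truncated by the condition $n\le m+J$ on two of its variables. The indices and coefficients are as follows.
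\begin{enumerate}
 \item From $\beta_{k_i}$: the index $\bk[i;b,\{2\}^a,c]$, with coefficient $1$ if $b+c=k_i+1$ and $b,c\ge1$, and with coefficient $-X$ if $b+c=k_i+2$ and $b,c\ge2$.
 \item From $\gamma_{k_i}T$: the index $\bk[i;b,\{2\}^{a-1},c]$ with coefficient $1$ if $b+c=k_i+3$ and $b,c\ge3$, and the index $\bk[i;\{2\}^{a+1}]$ with coefficient $-1$ if $k_i=1$.
 \item From $-\beta_2T$: the insertions of $(1,\{2\}^a)$, $(\{2\}^a,1)$ and $(\{2\}^{a+1})$ at each of the $r+1$ places of $\bk$, with coefficients $-1$, $-1$ and $X$.
\end{enumerate}
The only non-admissible index here is $(\bk,\{2\}^a,1)$. It occurs twice, with opposite signs. If its variables are $m_1<\dots<m_{r+a}<n$, the two truncations are $n\le m_r+J$ and $n\le m_{r+1}+J$. The difference of the two series is bounded by a constant times
\[
 \sum_{m_1<\dots<m_{r+a}}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}m_{r+1}^2\cdots m_{r+a}^2}\log\frac{m_{r+1}+J}{m_r+J}.
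\]
The logarithm is at most $\log m_{r+1}$, so this tends to $0$ by dominated convergence. Every other series tends to its Ohno sum.

If $k_i\ge2$, the terms with $b=1$ and with $c=1$ in the first group cancel the insertions of $(1,\{2\}^a)$ just before $k_i$ and of $(\{2\}^a,1)$ just after $k_i$. If $k_i=1$, the term with $b=c=1$ and these two insertions add up to $-\bk[i;1,\{2\}^a,1]$. The insertions containing a new $1$ that are left over are $-(\bk,1,\{2\}^a)$ and $-(\{2\}^a,1,\bk)$. Comparing with the formulas for $P_a(\bk)$ and $Q_a(\bk)$, we see that the left-hand side of \eqref{tele} tends to the sum of $\cO(P_a(\bk))-X\cO(Q_a(\bk))$ and \eqref{boundary}. This proves the theorem.
\end{proof}

\subsection{Preliminary to the proof}
We shall expand $\zeta(\bl)\cO(\bg)$ into Ohno sums with coefficients in $\Z[X]$, and then remove the powers of $X$ by Theorem \ref{key}. The following notion records what is needed for the removal.

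\begin{defn}
An admissible word $w$ is \emph{of type $(\alpha,\beta,e,L)$} if $xwy$ contains at most $\alpha$ occurrences of $xx$, at most $\beta$ occurrences of $yy$, and at least $e$ blocks $x(yx)^j$ with $j\ge L$.
\end{defn}

Inserting a letter $x$ into a word raises the number of occurrences of $xx$ by at most one, and does not raise that of $yy$. The same holds with $x$ and $y$ interchanged. Inserting an alternating word of odd length changes these numbers exactly as inserting its first letter does. Finally, inserting any word at one place leaves all but at most two blocks intact.

\begin{lem}\label{product}
Let $w$ be of type $(\alpha,\beta,e,L)$, and let $\bl$ be admissible of depth $d$. Then
\[
 \zeta(\bl)\cO(w)=\cO(\bl*w)+\sum_{i=1}^dX^i\cO(\mu_i),
\]
where $\mu_i$ is a $\Z$-linear combination of admissible words of weight $|w|+|\bl|+i$ and of type $(\alpha+|\bl|,\beta+d,e-2d,L)$.
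\end{lem}
\begin{proof}
Multiply the series for $\zeta(\bl)$ by \eqref{series}, and split the sum according to the relative order of the variables. If a variable $m$ of $\zeta(\bl)$ coincides with one of $\cO(w)$, use $m^{-l}f_k(m)=f_{k+l}(m)$. Otherwise use $m^{-l}=f_l(m)-Xf_{l+1}(m)$. Thus each entry $l$ of $\bl$ inserts one of $x^l$, $yx^{l-1}$ and $-Xyx^l$ into $w$. All resulting words are admissible, and those without $X$ add up to $\bl*w$.
\end{proof}

In the next proof we record block lengths by monomials, as is usual for the block filtration (see Keilthy \cite{Kei}).

\begin{lem}\label{reduce}
Let $w$ be of type $(\alpha,\beta,e,L)$ with $e>\beta$ and $L>\alpha$. Then $X\cO(w)=\cO(w')$ for some $w'\in\sum_{a\ge0}P_a(y\fH x)$ which is a $\Q$-linear combination of words of weight $|w|-1$ and of type $(\alpha+1,\beta+1,e-2,L-\alpha)$.
\end{lem}
\begin{proof}
Number the blocks of $w$ by $1,\dots,s$, and let $I_+$ and $I_-$ be the sets of numbers of the positive and the negative blocks. A positive block is followed by an $x$, and a negative block is preceded by a $y$. Hence $\#I_+\le\alpha$ and $\#I_-\le\beta$. Choose a set $I\subset I_+$ of $\beta+1$ blocks $x(yx)^j$ with $j\ge L$, and shorten each of them by $2\alpha$ letters. They keep at least three letters, so we obtain the blocks of an admissible word $w^\circ$.

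Let $t_1^{n_1}\cdots t_s^{n_s}\cdot w^\circ$ be the word obtained by making the $i$-th block of $w^\circ$ longer by $2n_i$ letters for each $i$. We extend this notation linearly to $F\in\Q[t_1,\dots,t_s]$. Put
\[
 \pi:=\prod_{i\in I}t_i,\qquad p_a:=\sum_{i\in I_+}t_i^a-\sum_{i\in I_-}t_i^a.
\]
Then $w=\pi^\alpha\cdot w^\circ$, and $Q_a(F\cdot w^\circ)=(p_{a+1}F)\cdot w^\circ$ by \eqref{Qblock}.

We claim that $\pi^\alpha$ lies in the ideal $\mathfrak{a}=(p_1,p_2,\dots)$. Taking logarithms, we find
\[
 \prod_{i\in I_+}(1-t_iY)\equiv\prod_{i\in I_-}(1-t_iY)\pmod{\mathfrak{a}},
\]
and the right-hand side has degree at most $\beta$ in $Y$. Write
\[
 \prod_{i\in I_+\setminus I}(1-t_iY)=\sum_{j=0}^qG_jY^j,\qquad q=\#I_+-\beta-1<\alpha.
\]
The coefficient of $Y^{\beta+1+j}$ in the congruence shows that $\pi G_j\in\mathfrak{a}+(G_{j+1},\dots,G_q)$. By descending induction, $\pi^{q+1-j}G_j\in\mathfrak{a}$. The case $j=0$ gives the claim, as $G_0=1$.

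So $\pi^\alpha=\sum_{a<\alpha}p_{a+1}H_a$ with $H_a$ homogeneous of degree $\alpha-a-1$. Putting $w_a:=H_a\cdot w^\circ$, we get $w=\sum_aQ_a(w_a)$. By Theorem \ref{key}, the element $w':=\sum_aP_a(w_a)$ satisfies $\cO(w')=X\cO(w)$, and it has weight $|w|-1$. Every word $w''$ occurring in $w_a$ is of type $(\alpha,\beta,e,L-\alpha)$. Each term of $xP_a(w'')y$ arises from $xw''y$ by inserting one alternating word of odd length, which gives the stated type.
\end{proof}

\subsection{Proof of Theorem \ref{main1} and Corollary \ref{cor1}}
\begin{proof}[Proof of Theorem \ref{main1}]
The first $6n$ blocks of $\bg$ are equal to $x(yx)^{8n^2+1}$, and $\bg$ is of type $(6n+1,0,6n,8n^2+1)$. For $0\le\nu\le n$, put
\[
 \mathsf{T}_\nu:=\bigl(7n+1+\nu,\ n+\nu,\ 4n-2\nu,\ 8n(n-\nu)+1\bigr).
\]
Apply Lemma \ref{product} to $w=\bg$. Since $d\le|\bl|\le n$, all words occurring in the $\mu_i$ are of type $\mathsf{T}_0$. For $\nu<n$, we have
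\[
 4n-2\nu>n+\nu,\qquad 8n(n-\nu)+1>8n\ge7n+1+\nu.
\]
Hence Lemma \ref{reduce} applies to words of type $\mathsf{T}_\nu$ and produces words of type $\mathsf{T}_{\nu+1}$. Using it $i$ times, we obtain $X^i\cO(\mu_i)=\cO(\mu_i')$ with $\mu_i'$ of weight $|\bg|+|\bl|$. Then $\Lambda(\bl):=\bl*\bg+\sum_{i=1}^d\mu_i'$ has the required property.
\end{proof}

The proof also shows that
\begin{equation}\label{shape}
 \Lambda(\bl)-\bl*\bg\in\sum_{a\ge0}P_a(y\fH x).
\end{equation}

\begin{rem}
The identity \eqref{example} follows in the same way from
\begin{gather*}
 \zeta(2)\cO(2,3)=\cO((2)*(2,3))-X\bigl(2\cO(2,3,3)+\cO(3,2,3)\bigr),\\
 4\cdot(2,3,3)+2\cdot(3,2,3)=3Q_0(3,3)+Q_0(2,4)-Q_1(4).
\end{gather*}
\end{rem}

For the corollary we use three known facts.
\begin{itemize}
 \item The motivic MZVs span a graded $\Q$-algebra without zero divisors, whose part of weight $n$ has dimension $d_n$, and $\zeta^\fm(\bk)\mapsto\zeta(\bk)$ is an algebra homomorphism (Brown \cite{Bro12}).
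 \item They satisfy the associator relations, and hence the regularized double shuffle relations (Furusho \cite{Fur}). In particular, $Z^\fm(w*w')=Z^\fm(w)Z^\fm(w')$ and $Z^\fm(P_0(w))=0$ for $w,w'\in y\fH x$.
 \item If $w$ has depth $r$ and blocks of lengths $b_1,\dots,b_s$, write $I^\fm(b_1,\dots,b_s):=(-1)^rZ^\fm(w)$. Then for odd $c\ge3$,
 \[
  \sum_{i=0}^sI^\fm(\dots,b_i,c,b_{i+1},\dots)=\sum_{i=1}^{s-1}I^\fm(\dots,b_{i-1},b_i+c+b_{i+1},b_{i+2},\dots).
 \]
 This is the block shuffle identity for the single block $c$ (Hirose and Sato \cite[Theorem 9]{HS}). For $c=2a+1$, it reads $Z^\fm(P_a(w))=0$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor1}]
(i) Under (a), every homogeneous relation among MZVs is motivic. Applying this to each coefficient of a relation among Ohno sums gives (b), and (b) implies (c). It remains to prove the last statement of (i).

Let $k\ge101n^3$, so that $k-n\ge96n^3+18n+2$. Since $|\bg|=96n^3+18n+3\varepsilon+2j$, we can choose $\bg$ of weight $k-n$. Let $\rho\in y\fH x$ have weight $n$ and satisfy $Z(\rho)=0$. By Theorem \ref{main1}, $\cO(\Lambda(\rho))=0$. This relation has weight $k$, so it is motivic by assumption. Its constant term, together with \eqref{shape} and the facts above, gives
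\[
 0=Z^\fm(\Lambda(\rho))=Z^\fm(\rho*\bg)=Z^\fm(\rho)\,\zeta^\fm(\bg).
\]
As $\zeta(\bg)>0$, we have $\zeta^\fm(\bg)\ne0$, and so $Z^\fm(\rho)=0$. Therefore $\dim_\Q\cZ_n=d_n$.

(ii) If $\sum\cZ_n$ is direct, then comparing coefficients shows that $\sum\cS_k$ is direct. Conversely, suppose that $\sum\cS_k$ is direct and that $\xi_0+\dots+\xi_n=0$ with $\xi_i\in\cZ_i$ and $n\ge2$. By Theorem \ref{main1}, $\xi_i\cO(\bg)\in\cS_{|\bg|+i}$. These elements have sum zero, so every $\xi_i$ vanishes.
\end{proof}

\section{Proof of Theorem \ref{main2}}
We study the residues of \eqref{series} through a difference equation in $X$. This idea is due to Okuda and Ueno \cite{OU}, whose equation is already homogeneous for $\deg$. We derive an equation in a different alphabet, in which the residues of the $\cO(\bl)$ $(\bl\in\cB)$ form a triangular system.

\subsection{Notation}
Let $A_n$ be the $\Z$-span of the MZVs of weight $n$, with $A_0=\Z$ and $A_n=0$ for $n<0$. Put $R_n:=\sum_{j=0}^nA_jX^{j-n}$. Then $R_0=\Z$, $R_n=0$ for $n<0$, and $R_mR_n\subset R_{m+n}$ by the harmonic product. For a possibly empty index $\bi=(i_1,\dots,i_s)$, put
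\[
 \zeta_{<N}(\bi):=\sum_{0<n_1<\dots<n_s<N}n_1^{-i_1}\cdots n_s^{-i_s}.
\]

Let $\fA:=\Z\langle u,z_1,z_2,\dots\rangle$, $v:=u-z_1$, and $\fA^0:=\Z+\fA v+\sum_{j\ge2}\fA z_j$. We grade $\fA[X^{-1}]$ by giving $u$, $z_j$ and $X^{-1}$ the weights $1$, $j$ and $1$. The letters stand for the functions $u(m)=(m-X)^{-1}$ and $z_j(m)=m^{-j}$. By partial fractions, $u(m)z_j(m)=\kappa_j(m)$, where
\[
 \kappa_j:=X^{-j}v-\sum_{i=1}^{j-1}X^{-i}z_{j+1-i}.
\]
All maps below are extended $\Z[X^{-1}]$-linearly. For a word $W=a_1\cdots a_r$, put
\[
 S_M(W):=\sum_{0<m_1<\dots<m_r\le M}a_1(m_1)\cdots a_r(m_r).
\]
On $\fA^0[X^{-1}]$, the limit $S:=\lim_{M\to\infty}S_M$ exists. The function $S(W)$ is meromorphic on $\C$, and its poles other than $0$ are simple and lie at positive integers. If $W$ has weight $n$, then expanding $u(m)$ in $X$ shows that
\begin{equation}\label{laurent}
 \text{the coefficient of $X^j$ in $S(W)$ at $X=0$ lies in $A_{n+j}$.}
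\end{equation}

Let $\varphi^+$ replace every factor $uz_j$ of a word by $uz_j+\kappa_j$, and let $\varphi^-$ replace every factor $z_ju$ by $z_ju+\kappa_j$. Then $S^+_M:=S_M\varphi^+$ is the nested sum in which $m_i=m_{i+1}$ is also allowed at the factors $uz_j$, and $S^-_M:=S_M\varphi^-$ is the one in which it is allowed at the factors $z_ju$. The maps $\varphi^\pm$ preserve the weight and are the identity modulo $X^{-1}$. For a letter $a$, the difference $\varphi^\pm(Wa)-\varphi^\pm(W)a$ is zero or ends in some $\kappa_j$, so they preserve $\fA^0[X^{-1}]$. Since $\varphi^\pm-\mathrm{id}$ shortens words, they have inverses with the same properties. We put $S^\pm:=S\varphi^\pm$.

Let $\lambda$ delete an initial $u$ and kill the words that do not begin with $u$. It preserves $\fA^0$. We define maps $D_i$ on $\fA$ by
\begin{equation}\label{theta}
 (\varphi^+)^{-1}\varphi^-(\mathrm{id}-X^{-1}\lambda)=\mathrm{id}+\sum_{i\ge1}X^{-i}D_i,
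\end{equation}
and put $D_{\bi}:=D_{i_1}\cdots D_{i_s}$. Each $D_i$ preserves $\fA^0$, lowers the weight by $i$, and shortens words.

\subsection{Preliminary to the proof}
For $W\in\fA^0$ and $N\ge1$, put $r_N(W):=-\Res_{X=N}S^+(W)$.

\begin{lem}\label{residue}
If $W\in\fA^0$ has weight $n$, then $r_1(W)\in A_{n-1}$ and
\[
 r_N(W)=\sum_{\bi}r_1(D_{\bi}W)\,\zeta_{<N}(\bi).
\]
\end{lem}
\begin{proof}
In $S_M^+(W)$, replace $X$ by $X+1$ and lower by one each variable belonging to a letter $u$. The inequalities at the factors $uz_j$ become strict, and those at the factors $z_ju$ become weak. The variable of an initial $u$ may now be $0$, where $u(0)=-X^{-1}$. The change in the upper limit contributes $o(1)$ as $M\to\infty$. Hence
\[
 S^+(W)(X+1)=S^-(W-X^{-1}\lambda W)=S^+(W)+\sum_{i\ge1}X^{-i}S^+(D_iW).
\]
The residue at $X=0$ gives $r_1(W)\in A_{n-1}$ by \eqref{laurent}. The residue at $X=N$ gives $r_{N+1}(W)=r_N(W)+\sum_iN^{-i}r_N(D_iW)$, and the formula follows by induction on $N$.
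\end{proof}

\begin{lem}\label{triangular}
Let $n\ge1$. Let $W$ run over the words of weight $n$ in $v,z_2,z_3,\dots$ that begin with $v$, and let $\bi$ run over the indices of weight $n-1$. Then $(r_1(D_{\bi}W))_{W,\bi}$ is a square integer matrix of determinant $\pm1$.
\end{lem}
\begin{proof}
The entries lie in $A_0=\Z$. Write $\bi=(i_1,\dots,i_s)$ as $(\bi_1,1,\bi_2,1,\dots,1,\bi_p)$, where the $\bi_t$ are possibly empty and have no entry $1$. Put $W_{\bi}:=vw_1vw_2\cdots vw_p$, where $w_t$ is the product of the $z_i$ over the entries $i$ of $\bi_t$ in reverse order. Then $\bi\mapsto W_{\bi}$ is a bijection from the columns to the rows.

Let $\chi(W)$ be the triple formed by the length of $W$, the number of letters $v$, and the sum of their positions. We order these triples lexicographically. It suffices to show that if $\chi(W)\le\chi(W_{\bi})$, then $r_1(D_{\bi}W)$ is $\pm1$ for $W=W_{\bi}$ and is $0$ otherwise.

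We have $r_1(1)=r_1(z_j)=0$ for $j\ge2$, and $r_1(v)=1$. As each $D_i$ shortens words, we may assume that $W$ has length $s+1$. Then $r_1(D_{\bi}W)$ is the coefficient of $v$ in $\bar D_{i_1}\cdots\bar D_{i_s}W$, where $\bar D_i$ is the part of $D_i$ that lowers the length by exactly one.

By \eqref{theta}, $\sum_iX^{-i}\bar D_i$ is the sum of $-X^{-1}\lambda$ and of all contractions of two adjacent letters by the bilinear rule $z_ju\mapsto\kappa_j$, $uz_j\mapsto-\kappa_j$, $uu\mapsto0$, $z_jz_k\mapsto0$. In the letters $v,z_2,z_3,\dots$, the non-zero contractions are $z_jv\mapsto\kappa_j$ and $vz_j\mapsto-\kappa_j$, and $\lambda$ deletes an initial $v$. This has two consequences.
\begin{itemize}
 \item In $\bar D_1$, the contributions of the two ends of a maximal run of letters $v$ cancel, unless the run ends the word. Thus $\bar D_1(W'v)=-W'$ and $\bar D_1(W'z_j)=0$.
 \item For $i\ge2$, the map $\bar D_i$ is the sum of all replacements $z_iv\mapsto v$ and $vz_i\mapsto-v$, plus terms with fewer letters $v$.
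\end{itemize}
Hence the coefficient vanishes if $W$ has fewer than $p$ letters $v$. Assume that it has exactly $p$. Then the coefficient is a signed count of sequences of deletions, in which $\bar D_1$ deletes a final $v$, and $\bar D_i$ for $i\ge2$ deletes a $z_i$ next to a $v$.

For $t\ge2$, let the $(t-1)$-th entry $1$ of $\bi$ be $i_{n_t}$. The $t$-th $v$ of $W_{\bi}$ has position $n_t+1$. The $t$-th $v$ of $W$ is deleted by the $n_t$-th operator from the left, when it is the last letter of a word of length $n_t+1$. So its position in $W$ is at least $n_t+1$, and equality means that no letter on its left has been deleted before it. Since $\chi(W)\le\chi(W_{\bi})$, a contributing sequence must have equality for all $t$. Then every $z_i$ is deleted when it immediately follows the last remaining $v$. This forces $W=W_{\bi}$, and in that case there is exactly one such sequence.
\end{proof}

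The next lemma is known (see \cite{AS}). We include its short proof.

\begin{lem}\label{independent}
If $\sum_{\bi}q_{\bi}(N)\zeta_{<N}(\bi)=0$ for all large $N$, where the sum is finite and $q_{\bi}\in\C(X)$, then all $q_{\bi}$ are zero.
\end{lem}
\begin{proof}
Take a non-trivial relation whose greatest depth $s$ is minimal, and which has the fewest terms of depth $s$. Then $s\ge1$, and we may assume $q_{(\bj,i_0)}=1$ for some $(\bj,i_0)$ of depth $s$. The difference of the relations for $N+1$ and $N$ has fewer terms of depth $s$, so it is trivial. Hence the $q_{\bi}$ of depth $s$ are constant, and
\[
 q_{\bj}(X+1)-q_{\bj}(X)=-\sum_iq_{(\bj,i)}X^{-i}.
\]
The right-hand side has exactly one pole in $\C$, whereas the left-hand side has none or at least two. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main2} and Corollary \ref{cor2}}
\begin{proof}[Proof of Theorem \ref{main2}]
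Put $\widetilde\cO(\bk):=X^{\hgt\bk}\cO(\bk)$. By \eqref{series}, we have $\widetilde\cO(\bk)=S(V_{\bk})$, where $V_{\bk}$ has the factor $u$ for each $k_i=1$ and the factor $X\kappa_{k_i-1}$ for each $k_i\ge2$. The element $V_{\bk}\in\fA^0[X^{-1}]$ has weight $\deg\bk$. Write $(\varphi^+)^{-1}V_{\bk}=\sum_{j\ge0}X^{-j}V_{\bk,j}$ with $V_{\bk,j}\in\fA^0$. Lemma \ref{residue} gives
\begin{gather*}
 -\Res_{X=N}\widetilde\cO(\bk)=\sum_{\bi}a_{\bk,\bi}(N)\,\zeta_{<N}(\bi),\\
 a_{\bk,\bi}(X):=\sum_jr_1(D_{\bi}V_{\bk,j})X^{-j}\in R_{\deg\bk-1-|\bi|}.
\end{gather*}

For non-empty $\bl\in\cB$, the element $V_{\bl,0}$ has the factor $v$ for each $l_i=2$ and the factor $-z_{l_i-1}$ for each $l_i\ge3$. Up to sign, these elements are exactly the words of Lemma \ref{triangular}. Consider the matrix $(a_{\bl,\bi})$ with $\bl\in\cB$, $1\le\deg\bl\le n$ and $|\bi|<n$. It is block triangular with respect to $\deg\bl$ and $|\bi|+1$, and its diagonal blocks are invertible over $\Z$ by Lemma \ref{triangular}. So it has an inverse $(b_{\bi,\bl})$ with $b_{\bi,\bl}\in R_{|\bi|+1-\deg\bl}$.

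Suppose that $\sum_{\bl\in\cB}q_{\bl}\widetilde\cO(\bl)=0$ with $q_{\bl}\in\C(X)$. Taking residues at large $N$ and using Lemma \ref{independent}, we get $\sum_{\bl\ne\varnothing}q_{\bl}a_{\bl,\bi}=0$ for all $\bi$. Hence $q_{\bl}=0$ for $\bl\ne\varnothing$, and then $q_\varnothing=0$. This proves the independence.

Now let $\bk$ be admissible and take $n=\deg\bk$. Put
\[
 c_{\bl}:=\sum_{\bi}a_{\bk,\bi}b_{\bi,\bl}\in R_{\deg\bk-\deg\bl}\quad(\bl\ne\varnothing),\qquad
 c_\varnothing:=\widetilde\cO(\bk)-\sum_{\bl\ne\varnothing}c_{\bl}\widetilde\cO(\bl).
\]
By construction, $c_\varnothing$ has no pole other than $0$. On the circle $|X|=N+\frac12$ we have $|m-X|\ge m/(2N+2)$, so every Ohno sum grows at most polynomially on these circles. Thus $c_\varnothing$ is a Laurent polynomial.

For $X=-t\le-1$ and $0<\eta<1$, we have $f_1(m)\le m^{-1}$, and $tf_k(m)\le t^\eta m^{-1-\eta}$ if $k\ge2$. Hence $\widetilde\cO(\bk')=O(t^{\eta\hgt\bk'})$ for every admissible $\bk'$. Taking $\eta$ small, we see that $c_\varnothing$ contains no positive power of $X$. By \eqref{laurent}, it follows that $c_\varnothing\in R_{\deg\bk}$. Dividing $\widetilde\cO(\bk)=\sum_{\bl\in\cB}c_{\bl}\widetilde\cO(\bl)$ by $X^{\hgt\bk}$ gives the stated expansion. All coefficients are obtained by finitely many operations on words.
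\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We set $c_{\bl,n}(\bk)=0$ outside the range of summation in Theorem \ref{main2}. The conditions are necessary by the independence of the $\cO(\bl)$. If they hold, then $\sum q_{\bk}\cO(\bk)$ is both a power series and a linear combination of negative powers of $X$, so it vanishes. For $\bl\ne\varnothing$, only weights $n\le\deg\bk-\deg\bl\le k-2$ occur. Finally, $\cB$ contains $F_{k-3}$ indices of weight $k$.
\end{proof}

\section{Questions}
Theorem \ref{main1} embeds $\cZ_n$ into $\cS_k$ once $k$ is of order $n^3$. The example \eqref{example} suggests that this is far from optimal.

\begin{ques}
What is the least $k$ such that $\cZ_n\cdot G\subset\cS_k$ for some non-zero $G\in\cS_{k-n}$? Is it $O(n)$?
\end{ques}

By Corollary \ref{cor1}, a proof that $\dim_\Q\cS_k$ equals its motivic counterpart for infinitely many $k$ would prove Zagier's conjecture. This does not rule out an unconditional determination of the rate of growth, for which Corollary \ref{cor2} gives the lower bound $(1+\sqrt5)/2$.

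\begin{ques}
Does $(\dim_\Q\cS_k)^{1/k}$ converge as $k\to\infty$, and if so, to what limit?
\end{ques}

\end{document}
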